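# Concept Interpolation for RIQ: A Counterexample, the Exact Repair, and Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and Karge state that the description logic RIQ has concept interpolation and concept-based Beth definability, with interpolants computable in time exponential in a given proof. We show that both properties fail, and we determine exactly the RBoxes for which they hold. We identify the least extension of RIQ that has them for all RBoxes. For this extension we compute interpolants in time triply exponential in the input, and we prove a matching lower bound on their size. Finally, deciding whether an interpolant exists in RIQ itself is 3ExpTime-complete. For SHIQ, all bounds are one exponential lower and again tight.

## 1. Introduction

### 1.1 Setting

A *role* is a role name or its inverse. An ontology consists of a TBox of concept inclusions and an RBox $\mathcal R$ of inclusions $r_1\circ\dots\circ r_k\sqsubseteq s$ with $k\ge1$. RBoxes are regular, as in [LK24]. In SHIQ they contain only inclusions $r\sqsubseteq s$ and $r\circ r\sqsubseteq r$.

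Let $\sqsubseteq^*$ be the least preorder with $r\sqsubseteq^*s$ and $r^-\sqsubseteq^*s^-$ for all $r\sqsubseteq s$ in $\mathcal R$. A role $r$ is *non-simple* if $s\sqsubseteq^*r$ or $s^-\sqsubseteq^*r$ for the right side $s$ of an inclusion with $k\ge2$. Otherwise it is *simple*.

Concepts are built from $\top$ and concept names using $\neg$, $\sqcap$, $\exists r.E$ for non-simple $r$, and ${\ge}k\,r.E$ for simple $r$ and $k\ge1$. The other constructors are abbreviations. Size means string length, with numbers in binary. We consider only role names occurring in the input, since others can be interpreted as empty.

A concept is *over* $\Sigma$ if its concept names lie in $\Sigma$. Its roles are unrestricted. Let $\mathcal O=\mathcal O_1\cup\mathcal O_2$, and let $\Sigma$ be the set of concept names shared by $(\mathcal O_1,C)$ and $(\mathcal O_2,D)$. An *interpolant* is a concept $I$ over $\Sigma$ with $\mathcal O\models C\sqsubseteq I$ and $\mathcal O\models I\sqsubseteq D$. *Concept interpolation* says that one exists whenever $\mathcal O\models C\sqsubseteq D$.

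A concept is *implicitly definable* from $\Sigma$ under $\mathcal O$ if its extension in models of $\mathcal O$ is determined by the domain, the roles and $\Sigma$. The *concept-based Beth property* (CBP) says that it is then equivalent under $\mathcal O$ to a concept over $\Sigma$, called an *explicit definition*.

### 1.2 Previous results

- ALCQ has the CBP [CCMV06]. For extensions of ALC with transitivity, inverses, role hierarchies and functionality, ten Cate, Franconi and Seylan give tight doubly exponential bounds on explicit definitions [CFS13]. They do not cover qualified number restrictions.
- Constructive interpolation is known for grammar logics with converse, which have complex role inclusions but no counting. See [Lyo26] and its references.
- When role names or nominals can be excluded from interpolants, interpolant existence is 2ExpTime-complete for logics such as ALCH and ALCHIO [AJM+23]. Elementary constructions are known for ALC interpolants under ALCH and ALCQ ontologies [JKW25], and for graded hybrid logics [JKW26]. None of these results combines counting with inverses or role inclusions.
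- Lyon and Karge [LK24, Theorem 3 and Corollary 2] state that RIQ has concept interpolation and the CBP. Their time bound is exponential in the size of a supplied sequent proof. They leave bounds in terms of the input open.

### 1.3 The theorem of [LK24] is false as stated

Take $\mathcal O=\{s\sqsubseteq u,\ t\sqsubseteq u\}$ and
$$C=\exists s.B\sqcap\exists t.B\sqcap{\le}1\,u.B,\qquad D=\exists s.\neg A\sqcup\exists t.A .$$
An element of $C$ has a common $s$- and $t$-successor, so $\mathcal O\models C\sqsubseteq D$. No concept name is shared.

Consider two models on $\{0,1\}$. In both, $u$ is the full relation and $s$ is the identity.

- In the first, $t$ is the identity and $B=\{0\}$. Then $0$ satisfies $C$.
- In the second, $t$ swaps $0$ and $1$, and $A=\{0\}$. Then $0$ falsifies $D$.

In both models every point has one successor along each of $s,s^-,t,t^-$, and two along each of $u,u^-$. By induction, a concept without concept names has the same truth value at all four points. Hence there is no interpolant. Sharing a dummy name in order to write $\top$ changes nothing: interpret it as empty.

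The error is in the case of the rule $({\ge}nr^I)$ of [LK24, Lemma 7(1)], which is omitted from the proof there. This rule discharges equalities without recording them in the interpolant. For example, split a sequent as
$$r(x,y),r(x,z)\vdash y:A,\ z:\neg A\ \mid\ x:{\ge}2\,r.\top .$$
The premise with $y\doteq z$ closes within the left part, so it contributes $\bot$ to the interpolant. The lemma would then make the left part valid on its own, which it is not.

### 1.4 New results

Call $\mathcal R$ *flat* if $r\sqsubseteq^*s$ implies $s\sqsubseteq^*r$ for all simple $r,s$. Flatness places no restriction on inclusions into non-simple roles.

**Theorem 1 (dichotomy).** For every RBox $\mathcal R$, the following are equivalent:

1. $\mathcal R$ is flat.
2. RIQ has concept interpolation for all ontologies with RBox $\mathcal R$.
3. RIQ has the CBP for all ontologies with RBox $\mathcal R$.

A *bundle* is a nonempty set $U$ of simple roles that is upward closed among the simple roles and connected in the comparability graph of $\sqsubseteq^*$. Put
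$$U_\downarrow=\{s\notin U: s\sqsubseteq^*r\text{ for some }r\in U\},\qquad U^{\mathcal I}=\bigcap_{r\in U}r^{\mathcal I}\setminus\bigcup_{s\in U_\downarrow}s^{\mathcal I}.$$
In a model of $\mathcal R$, we have $(x,y)\in U^{\mathcal I}$ exactly when $U$ is a connected component of the set of simple roles holding on $(x,y)$. So each simple role is the disjoint union of the bundles containing it.

Let **RIQ⁺** be RIQ with the additional constructor ${\ge}k\,U.E$ for bundles $U$. This is a restricted use of Boolean role constructors [RKH08]. If $\mathcal R$ is flat, each bundle is a class of equivalent roles, so RIQ⁺ is just RIQ.

**Theorem 2 (interpolation, bounded in the input).** Let $\mathcal T_1,\mathcal T_2,C,D$ be in RIQ⁺, with $\mathcal R\cup\mathcal T_1\cup\mathcal T_2\models C\sqsubseteq D$. In triply exponential time one can compute an RIQ⁺ concept $I$ over the shared concept names such that
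$$\mathcal R\cup\mathcal T_1\models C\sqsubseteq I\qquad\text{and}\qquad\mathcal R\cup\mathcal T_2\models I\sqsubseteq D.$$
Explicit definitions of implicitly definable concepts are computable within the same bound. For SHIQ RBoxes, doubly exponential time suffices.

**Theorem 3 (optimality).**

(a) For every $\mathcal R$, bundle $U$ and $k\ge1$, there is an RIQ inclusion entailed by $\mathcal R$ whose interpolants, in any language, are all equivalent under $\mathcal R$ to ${\ge}k\,U.A$. Thus RIQ⁺ is the least expressive substitution-closed extension of RIQ with concept interpolation.

(b) There are RIQ inputs with flat RBoxes and size polynomial in $m$ for which interpolants, or explicit definitions, exist but all have size at least $2^{2^{2^m}}$. With the empty RBox there are inputs requiring size $2^{2^m}$.

**Theorem 4 (existence).** Deciding whether an RIQ input has an RIQ interpolant is 3ExpTime-complete. For SHIQ it is 2ExpTime-complete. The upper bounds hold for any prescribed $\Sigma$, so they also cover the existence of explicit definitions.

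## 2. Failure of the CBP and necessity of bundles

**Proof of Theorem 1, given Theorem 2.** Theorem 2 gives $1\Rightarrow2$. The implication $2\Rightarrow3$ is the standard argument that interpolates between an ontology and a renamed copy [LK24, Lemma 1]. It leaves the RBox unchanged.

For $3\Rightarrow1$, suppose $r,u$ are simple, $r\sqsubseteq^*u$ and $u\not\sqsubseteq^*r$. Add to $\mathcal R$ the axioms
$$H\sqsubseteq P\sqcap\forall u.(\exists r^-.H\sqcap{\le}1\,u^-.H),$$
$$P\sqcap\neg H\sqsubseteq(\exists u.B\sqcap\forall r.\neg B)\sqcup(\exists u.\neg B\sqcap\forall r.B).$$
Let $x\in H$ have a $u$-successor $y$. Then $y$ has an $r$-predecessor in $H$. This is also a $u$-predecessor in $H$, so it is $x$. In contrast, each element of $P\sqcap\neg H$ has a $u$-successor that is not an $r$-successor. So $H$ consists of the elements of $P$ all of whose $u$-successors are $r$-successors. It is implicitly definable from $\{P\}$.

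We build a model with domain $P\cup Y$, where $P=\{0,1,2\}$ and $Y=P\times\mathbb N$. Let $f(0)=f(2)=1$ and $f(1)=2$. Write ${\uparrow}s$ for the set of simple roles $s'$ with $s\sqsubseteq^*s'$.

Label each pair $(i,(i,j))$ by ${\uparrow}r$, and each pair $(f(i),(i,j))$ by ${\uparrow}u$. A simple role $s$ holds on the pairs whose label contains $s$, and on the reversals of the pairs whose label contains $s^-$. Non-simple roles are the full relation. This satisfies $\mathcal R$, since an inclusion with a simple right side has a single simple role on its left. As $r\notin{\uparrow}u$, both axioms hold with $H=\{0\}$ and $B=\{1\}\times\mathbb N$.

Let $s$ be simple. Every element of $P$ has infinitely many $s$-successors if $s\in{\uparrow}r$, and none otherwise. These successors lie in $Y$. All elements of $Y$ have the same number of $s$-successors, and these lie in $P$. By induction, every RIQ concept over $\{P\}$ is constant on $P$ and on $Y$. So none defines $H$. ∎

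**Proof of Theorem 3(a).** Fix $r_0\in U$. For each $s\in U_\downarrow$ fix $r_s\in U$ with $s\sqsubseteq^*r_s$. For $1\le i\le k$ let $E_i=A\sqcap B_i\sqcap\bigsqcap_{j\ne i}\neg B_j$, and put
$$C_1=\bigsqcap_{i\le k}\Big(\bigsqcap_{r\in U}{=}1\,r.E_i\ \sqcap\bigsqcap_{s\in U_\downarrow}\neg\exists s.E_i\Big),$$
$$C_2=X\sqcap\bigsqcap_{r\in U}\forall r.Y_r\sqcap{\le}(k{-}1)\,r_0.\Big(A\sqcap\bigsqcap_{r\in U}Y_r\sqcap\bigsqcap_{s\in U_\downarrow}\neg(\exists s^-.X\sqcap{\le}1\,r_s^-.X)\Big).$$

If $x\in C_1$, then for each $i$ its unique $r$-successors in $E_i$, for $r\in U$, coincide because $U$ is connected. Hence $x\in{\ge}k\,U.A$. Conversely, if $x\in{\ge}k\,U.A$, interpreting the $B_i$ as suitable singletons makes $C_1$ true at $x$.

If $x\in C_2$, every $U$-successor $y$ of $x$ in $A$ is counted by the last conjunct. Indeed, $y\in\exists s^-.X\sqcap{\le}1\,r_s^-.X$ would force $(x,y)\in s$. Hence $x\notin{\ge}k\,U.A$. Conversely, if $x\notin{\ge}k\,U.A$, make $C_2$ true at $x$ by taking $X=\{x\}$ and letting $Y_r$ be the set of $r$-successors of $x$.

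Thus $\mathcal R\models C_1\sqsubseteq\neg C_2$. An interpolant depends only on $A$ and the roles, so the two converses force it to be equivalent to ${\ge}k\,U.A$. ∎

## 3. Reduction to local constraints

Let $L(r)$ be the set of words derivable from $r$ using the productions $s\to r_1\cdots r_k$ and $s^-\to r_k^-\cdots r_1^-$, for $r_1\circ\dots\circ r_k\sqsubseteq s$ in $\mathcal R$. In every model of $\mathcal R$, a path labelled by a word in $L(r)$ joins an $r$-related pair. For simple $r$ we have $L(r)=\{s:s\sqsubseteq^*r\}$.

We use one known fact: for regular $\mathcal R$, a nondeterministic finite automaton for $L(r)$ is computable in exponential time [HS04, HKS06]. For SHIQ, polynomial time suffices. There $L(r)$ consists of the roles $s\sqsubseteq^*r$ and, for each transitive $t\sqsubseteq^*r$, the nonempty words over $\{s:s\sqsubseteq^*t\}$. We take the automata to have disjoint state sets and no empty transitions.

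**Graphs.** Let $\Lambda$ consist of all bundles and all non-simple roles. It is closed under inversion. A label $a\in\Lambda$ *carries* a role $s$ if $s\in a$ or $s=a$.

A *graph* has nodes labelled by subsets of $\Sigma$ and arcs labelled by $\Lambda$. An involution $e\mapsto\bar e$ reverses each arc and inverts its label. A *forest* has no loops, at most one arc per ordered pair of nodes, and an acyclic underlying undirected graph.

A model $\mathcal I$ of $\mathcal R$ gives a graph $G(\mathcal I)$. It has one $U$-arc for each pair in $U^{\mathcal I}$. For non-simple $r$, it has *countably infinitely many* $r$-arcs for each pair in $r^{\mathcal I}$. For $k\ge1$, let $\langle k,a\rangle E$ denote ${\ge}k\,a.E$ if $a$ is a bundle, and $\exists a.E$ otherwise. In both cases this concept says that at least $k$ outgoing $a$-arcs end in $E$.

The *unravelling* at $x$ is the tree of walks $e_1\dots e_j$ from $x$ with $e_{i+1}\ne\bar e_i$. The arcs leaving a walk correspond bijectively to the arcs leaving its endpoint. The arc to the parent corresponds to $\bar e_j$.

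**Systems.** A *system* has a finite set $Q$ of *types*. Each type $q$ has a valuation $\mathrm{val}(q)\subseteq\Sigma$ and a list of *constraints* $(Z,{\ge}k)$ or $(Z,{\le}k)$, with $Z\subseteq\Lambda\times Q$. A multiset over $\Lambda\times Q$ satisfies a constraint if the number of its members in $Z$ obeys the bound.

Given an assignment of types, a node of type $q$ is *correct* if it is labelled $\mathrm{val}(q)$ and the pairs (label, target type) of its outgoing arcs satisfy the constraints of $q$. A *run* makes all nodes correct. Runs lift to unravellings. A *$d$-run* on a rooted tree assigns types up to depth $d$ and makes all nodes of depth less than $d$ correct.

A *width* of the system is a number $W\ge2$ that bounds the input size, the number of roles, $|Q|$, $|\Lambda|$, and, for each type, both its number of constraints and the product $\prod(k+1)$ over these constraints. In particular, the thresholds of a type sum to less than $W$.

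The next lemma is a form of the usual automata encoding of role inclusions [HS04, Kaz08].

**Lemma 5.** Let $\mathcal R$, $\Sigma$, an RIQ⁺ TBox $\mathcal T$ and finitely many RIQ⁺ concepts have total size $n$. Let $\mathrm{cl}$ consist of $\Sigma$ and all subconcepts of the input. In time polynomial in $W$ one can compute a system of width $W=2^{2^{\mathrm{poly}(n)}}$, or $W=2^{\mathrm{poly}(n)}$ for SHIQ RBoxes, with the following properties.

(a) Every model $\mathcal I$ of $\mathcal R\cup\mathcal T$ yields a run on $G(\mathcal I)$.

(b) Every run on a forest yields a model $\mathcal I$ of $\mathcal R\cup\mathcal T$ on its nodes. Here $r^{\mathcal I}$ consists of the pairs joined by a walk whose arcs carry the successive letters of a word in $L(r)$.

In both cases, for $E\in\mathrm{cl}$, the type of $x$ contains $E$ if and only if $x\in E^{\mathcal I}$.

*Proof.* For each $\exists r.E\in\mathrm{cl}$ with $r$ non-simple, and each state $p$ of the automaton for $L(r)$, introduce a marker $[p,E]$. A type is a set $q$ of markers and members of $\mathrm{cl}$ such that:

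- $q$ respects the Boolean connectives and the inclusions of $\mathcal T$;
- if $\exists r.E\in\mathrm{cl}\setminus q$ with $r$ non-simple, then $[p,E]\in q$ for each initial state $p$ of that automaton;
- if $[p,E]\in q$ and $p$ is final, then $E\notin q$.

Put $\mathrm{val}(q)=q\cap\Sigma$. The constraints of $q$ are as follows.

- For ${\ge}k\,\rho.E\in\mathrm{cl}$, count the arcs that carry the role $\rho$, or are labelled by the bundle $\rho$, and whose target type contains $E$. Require at least $k$ if the concept is in $q$, and at most $k-1$ otherwise.
- For $\exists r.E\in q$ with $r$ non-simple, require an $r$-arc whose target type contains $E$.
- For $[p,E]\in q$ and a transition $p\xrightarrow{s}p'$, forbid arcs carrying $s$ whose target type omits $[p',E]$.

At most $n$ thresholds of a type are nonzero, and each is at most $2^n$. This gives the stated width.

For (a), assign to $x$ the members of $\mathrm{cl}$ true at $x$. Add $[p,E]$ when no path from $x$ whose word is accepted from $p$ ends in $E$.

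For (b), the stated roles satisfy $\mathcal R$ by the definition of $L(r)$. Since bundles are upward closed, a simple role holds exactly on the arcs that carry it. Since there are no parallel arcs, a bundle holds exactly on the arcs it labels, and counting arcs is counting successors. Read the concept names off the types and use induction on $E$. The only case that is not immediate is $\exists r.E\notin q$ with $r$ non-simple. There the markers propagate along every $L(r)$-walk and exclude $E$ at its end. ∎

## 4. Computing interpolants

The interpolant will describe the left-hand side up to a bounded depth. This strategy appears in [JK25] for modal separability; see also [JKW25]. The main difficulty here is to keep the description small when counting and inverses occur together.

**Lemma 6.** Let $d=|Q|^2|\Lambda|+1$. If some tree has a $d$-run with root type $q$, then some tree has a run with root type $q$.

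*Proof.* For $X\subseteq Q\times\Lambda\times Q$, define $\Phi(X)$ as follows. It contains $(p,a,p')$ if there is a family of pairs $(a_i,p_i)$, with all $(p',a_i,p_i)\in X$, that together with one extra member $(a^-,p)$ satisfies the constraints of $p'$.

The map $\Phi$ is monotone. So the sequence $X_0=Q\times\Lambda\times Q$, $X_{j+1}=\Phi(X_j)$ decreases, and $X_{d-1}$ is a fixed point. By induction on $j<d$, in a $d$-run every arc from a parent to a child at depth $d-j$ gives a triple in $X_j$. Hence the arcs at the root give triples in the fixed point.

Keep the root and its children. Repeatedly expand the leaves using the families witnessing $X_{d-1}=\Phi(X_{d-1})$, and label all nodes according to $\mathrm{val}$. ∎

**Lemma 7.** Given a system of width $W$, a type $q_0$ and $d\ge1$, one can compute in time $2^{\mathrm{poly}(W,d)}$ an RIQ⁺ concept over $\Sigma$ with the following property. In every model $\mathcal I$ of $\mathcal R$, it holds at $x$ if and only if the unravelling of $G(\mathcal I)$ at $x$ has a $d$-run with root type $q_0$.

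*Proof.* **Step 1: a single node.** A *colour* is a pair $(a,S)$ with $a\in\Lambda$ and $S\subseteq Q^2$. A multiset $\nu$ of colours, possibly infinite, is *$q$-solvable* if each member $(a,S)$ can be assigned a type $q'$ with $(q,q')\in S$ so that the resulting pairs $(a,q')$ satisfy the constraints of $q$.

Call $(a,S)$ *free* if, for some $q'$ with $(q,q')\in S$, no upper-bound constraint of $q$ counts $(a,q')$. We claim:

> $\nu$ is $q$-solvable if and only if some $q$-solvable $\mu\le\nu$ with at most $W$ members agrees with $\nu$ on all colours that are not free.

Given a solution for $\nu$, keep all members counted by an upper bound, and $k$ witnesses for each lower bound $k$. At most $W$ members are kept, and all discarded members have free colours. Conversely, a solution for $\mu$ extends to $\nu$ by giving the remaining members types that no upper bound counts.

There are $2^{\mathrm{poly}(W)}$ candidates $\mu$, and each can be tested by brute force. So $q$-solvability is a Boolean combination of statements $\nu(c)\ge k$ with $k\le W+1$, computable in time $2^{\mathrm{poly}(W)}$.

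**Step 2: messages.** We define sets $m_j(e)\subseteq Q^2$ for the arcs of $G(\mathcal I)$, starting with $m_0(e)=Q^2$. Let $\nu_j(y)$ be the multiset of colours $(\text{label of }f,\ m_j(f))$ over the arcs $f$ leaving $y$.

Let $F_j(y,a,S)$ be the set of pairs $(p,q)$ such that

- $y$ is labelled $\mathrm{val}(q)$, and
- $\nu_j(y)$ is $q$-solvable after removing one copy of $(a^-,S)$, if present, and adding one copy of $(a^-,Q\times\{p\})$.

For an $a$-arc $e$ with target $y$, set
$$m_{j+1}(e)=F_j(y,a,m_j(\bar e)).\tag{1}$$

Consider a parent-to-child arc of the unravelling that lies over $e$. The replacement in $F_j$ fixes the type of the parent to be $p$, and distinct subtrees can be typed independently. So induction on $j$ gives the following. We have $(p,q)\in m_j(e)$ exactly when, with parent type $p$ and child type $q$, the child's subtree can be typed so that all its nodes at relative depth less than $j$ are correct.

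It therefore suffices to express that $x$ is labelled $\mathrm{val}(q_0)$ and $\nu_{d-1}(x)$ is $q_0$-solvable.

**Step 3: counting messages.** By induction on $j<d$, we construct concepts $K_{j,c,k}$ expressing $\nu_j(x)(c)\ge k$, for $1\le k\le W+2$.

For $i<j$, Step 1 and the concepts $K_{i,c,k}$ give a concept $P_i(a,S,S')$ that holds at $y$ exactly when $F_i(y,a,S)=S'$. Here we use that removing and adding one member shifts each threshold by at most one.

Fix a label $a$. A *history* is a sequence $\tau=(S_0,\bar S_0,\dots,S_j,\bar S_j)$ of subsets of $Q^2$ with $S_0=\bar S_0=Q^2$. An $a$-arc $e$ *has* this history if $m_i(e)=S_i$ and $m_i(\bar e)=\bar S_i$ for all $i\le j$. Put
$$\alpha_\tau=\bigsqcap_{i<j}P_i(a^-,S_i,\bar S_{i+1}),\qquad \beta_\tau=\bigsqcap_{i<j}P_i(a,\bar S_i,S_{i+1}).$$
By (1) and induction on $i$, an $a$-arc from $x$ to $y$ has history $\tau$ if and only if $x\in\alpha_\tau$ and $y\in\beta_\tau$. Thus the two endpoints can check a history separately.

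Any $k$ arcs have at most $k$ histories between them. So we can take
$$K_{j,(a,S),k}=\bigsqcup_H\Big(\bigsqcap_{\tau\in H}\alpha_\tau\ \sqcap\ \langle k,a\rangle\bigsqcup_{\tau\in H}\beta_\tau\Big),$$
where $H$ ranges over the sets of at most $k$ histories with $S_j=S$.

There are at most $2^{2dW^2}$ histories, and hence $2^{\mathrm{poly}(W,d)}$ sets $H$. Each stage therefore multiplies the maximal concept size by at most $2^{\mathrm{poly}(W,d)}$. After $d$ stages and a final use of Step 1, the size and the construction time are still $2^{\mathrm{poly}(W,d)}$. ∎

**Proof of Theorem 2.** Apply Lemma 5 to $(\mathcal R,\mathcal T_1,C)$ and to $(\mathcal R,\mathcal T_2,D)$, with the same $\Sigma$ and $\Lambda$. This gives systems with type sets $Q_1,Q_2$ and a common width $W$.

Their *product* has type set $Q_1\times Q_2$. A pair inherits the constraints of both components and their common valuation. A pair whose valuations differ receives an unsatisfiable constraint. A node is then correct in the product exactly when it is correct in both systems.

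Let $d=(|Q_1||Q_2|)^2|\Lambda|+1$. Let $I$ be the disjunction of the concepts given by Lemma 7 for the first system and this $d$, over all types containing $C$. By Lemma 5(a), $\mathcal R\cup\mathcal T_1\models C\sqsubseteq I$.

Suppose a model of $\mathcal R\cup\mathcal T_2$ has an element $x\in I\sqcap\neg D$. Its unravelling at $x$ has a $d$-run of the first system whose root type contains $C$. It also has a run of the second system whose root type omits $D$. By Lemma 6 for the product, some tree has runs of both systems with these root types.

The two models supplied by Lemma 5(b) agree on all roles and on $\Sigma$. They therefore combine into a model of $\mathcal R\cup\mathcal T_1\cup\mathcal T_2$ whose root satisfies $C\sqcap\neg D$. This is a contradiction.

The running time is $2^{\mathrm{poly}(W)}$, which gives both stated bounds.

Finally, let $C$ be implicitly definable from $\Sigma$ under $\mathcal R\cup\mathcal T$. Rename the concept names outside $\Sigma$ to obtain $\mathcal T'$ and $C'$. Then $\mathcal R\cup\mathcal T\cup\mathcal T'\models C\sqsubseteq C'$. Computing $I$ and undoing the renaming gives $\mathcal R\cup\mathcal T\models C\equiv I$. ∎

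## 5. The lower bound on size

We use a doubly exponential counter in the style of Kazakov [Kaz08]. Put $N=2^m\cdot2^{2^m}$.

A *clock*, driven by some given roles, has the inclusion $r\sqsubseteq v_0$ for each driving role $r$, together with
$$z\circ z\sqsubseteq v_0,\qquad v_i\circ v_i\sqsubseteq v_{i+1}\quad(i<m).$$
The role $z$ only serves to make $v_0$ non-simple. The clock uses $m$ concept names to encode an address. Let $\mathit{First}$ and $\mathit{Last}$ abbreviate the addresses $0$ and $2^m-1$, and let $\oplus$ denote exclusive or. The axioms, of size polynomial in $m$, are:

1. Along $v_0$, the address increases by one modulo $2^m$.
2. $\mathit{First}\sqsubseteq K$, $\ \neg\mathit{Last}\sqcap K\sqcap B\sqsubseteq\forall v_0.K$, and $\neg\mathit{Last}\sqcap\neg(K\sqcap B)\sqsubseteq\forall v_0.\neg K$.
3. $B\oplus K\sqsubseteq\forall v_m.B$ and $\neg(B\oplus K)\sqsubseteq\forall v_m.\neg B$.
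4. $\mathit{Tick}\equiv\mathit{Last}\sqcap K\sqcap B$, $\ \mathit{Tick}\sqcup(\mathit{Init}\sqcap\neg\mathit{Last})\sqsubseteq\forall v_0.\mathit{Init}$, and $\mathit{Init}\sqsubseteq\neg B$.

After a tick, consecutive blocks of $2^m$ elements spell the numbers $0,1,2,\dots$ modulo $2^{2^m}$ in the bit $B$, with carry $K$. This gives two properties.

**(C1)** On every path $x_0,x_1,\dots$ along driving roles with $x_0\in\mathit{Tick}$, we have $x_i\in\mathit{Tick}$ if and only if $N\mid i$.

**(C2)** Suppose elements have integer levels, and $v_0$ contains the driving roles and always raises the level by one. Take $v_i=(v_0)^{2^i}$ and $z=\emptyset$. Then the clock can be satisfied with concept names that depend only on the level, and with $\mathit{Tick}$ true exactly at the levels divisible by $N$.

For (C2), at level $\ell$ write $(\ell-1)\bmod N=j2^m+i$ with $0\le i<2^m$. Use address $i$. Let $B$ be bit $i$ of $j$, let $K$ say that all lower bits of $j$ are $1$, and let $\mathit{Init}$ say that $j=0$.

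A *short clock* has only axiom 1, stated directly for each driving role, and $\mathit{Tick}\equiv\mathit{First}$. It has no role inclusions or auxiliary roles, and satisfies (C1) and (C2) with $N=2^m$.

**Proof of Theorem 3(b).** As in [CFS13], we force a definition to inspect a whole binary tree. In addition, we must prevent the roles $v_i$ from serving as shortcuts.

Take a clock driven by $r$ and $s$. Its RBox is flat. Add the axiom
$$X\equiv(\mathit{Tick}\sqcap A)\sqcup(\neg\mathit{Tick}\sqcap\forall r.X\sqcap\forall s.X),$$
and let $C=\mathit{Tick}\sqcap\forall r.X\sqcap\forall s.X$. By (C1), $C$ holds exactly at the ticks from which all $\{r,s\}$-paths of length $N$ end in $A$. So $C$ is implicitly definable from the names other than $X$. By Theorem 2 it has an explicit definition. Let $E$ be any such definition.

Take disjoint copies $T_*$ and $T_w$, for $w\in\{r,s\}^N$, of the tree $\{r,s\}^{\le N}$. Let $A$ hold at all leaves except the leaf $w$ of each $T_w$. Use depth as the level. Let $v_0$ join *all* pairs on consecutive levels, including pairs in different copies. Interpret the clock by (C2), and $X$ by recursion from the leaves. In this model $C$ holds at the root of $T_*$ and at no other root.

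The truth of a concept $\exists v_i.F$ or $\exists v_i^-.F$ depends only on the level. Treat the maximal subconcepts of $E$ of these forms as atoms. Then all atoms other than $A$ depend only on the level.

All remaining roles are partial functions that act identically in all copies. So when $E$ is evaluated at a root, each remaining occurrence of $A$ is evaluated at no more than one tree position, and this position is the same in every copy. If there were fewer than $2^N$ occurrences, some leaf $w$ would not be inspected. Then $E$ would have the same value at the roots of $T_*$ and $T_w$, a contradiction.

Hence $|E|\ge2^N\ge2^{2^{2^m}}$. Every interpolant between this input and its copy with $X$ renamed is such a definition. The short clock gives the bound for the empty RBox. ∎

## 6. Deciding whether an RIQ interpolant exists

Fix an RIQ input $\mathcal O,C,D,\Sigma$. Call two elements *equivalent* if they satisfy the same RIQ concepts over $\Sigma$. We use the standard compactness criterion, as in [AJM+23].

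**Lemma 8.** There is no RIQ interpolant if and only if some model of $\mathcal O$ has equivalent elements $x\in C$ and $x'\notin D$.

*Proof.* Such elements clearly exclude an interpolant. Suppose there are none. Models of $\mathcal O$ are closed under disjoint union. So for each element $x\in C$ of a model, the concepts over $\Sigma$ true at $x$ are jointly inconsistent with $\mathcal O$ and $\neg D$. By compactness, one such concept $E_x$ satisfies $\mathcal O\models E_x\sqsubseteq D$. By compactness again, finitely many $E_x$ cover $C$ in all models of $\mathcal O$. Their disjunction is an interpolant. ∎

### 6.1 Upper bound

We refine the mosaic method of [AJM+23] by recording numbers of arcs between equivalence classes. Take the system of Lemma 5 for $\mathcal O,C,D$, of width $W$. Write $\mathbb N_\infty=\mathbb N\cup\{\infty\}$.

A *link* is a triple $(q,a,q')\in Q\times\Lambda\times Q$. Its inverse is $(q',a^-,q)$. A *port* $(L,\kappa)$ consists of a set $L$ of links and a map $\kappa$ from roles to $\mathbb N_\infty$. A *star* consists of a set $M$ of types with a common valuation and a family of ports $(L_i,\kappa_i)$.

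A *$q$-filling* of a star is a family of maps $f_i:L_i\to\mathbb N_\infty$, zero on links not starting in $q$, such that:

- for each port $i$ and role $s$, the values of $f_i$ on links whose label carries $s$ sum to $\kappa_i(s)$;
- the multiset in which $(a,q')$ has multiplicity $\sum_i f_i(q,a,q')$ satisfies the constraints of $q$.

A star is *good* if:

- every $q\in M$ has a $q$-filling;
- for each port $i$ and link $(q,a,q')\in L_i$, we have $q\in M$, and some $q$-filling has $f_i(q,a,q')\ge1$.

A collection $\mathcal L$ of link sets is *closed* if each $L\in\mathcal L$ has a *witness*. This is a good star with a designated port whose link set is $L^-$, and whose other link sets all lie in $\mathcal L$.

**Lemma 9.** There is no RIQ interpolant if and only if there are a closed $\mathcal L$ and a good star, with all link sets in $\mathcal L$, whose set $M$ has a type containing $C$ and a type omitting $D$.

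*Proof.* ($\Rightarrow$) Take the model of Lemma 8 and pass to an $\omega$-saturated elementary extension $\mathcal I$.

Let $P'$ be an equivalence class and $s$ a simple role. By saturation, an element has at least $k$ $s$-successors in $P'$ exactly when it satisfies ${\ge}k\,s.E$ for every RIQ concept $E$ over $\Sigma$ true on $P'$. The same holds for non-simple $s$ with $k=1$. So the number in $\mathbb N_\infty$ of arcs of $G(\mathcal I)$ that carry $s$ from $y$ into $P'$ depends only on the class $P$ of $y$. Call this number $\kappa_{P,P'}(s)$.

Let $L_{P,P'}$ be the set of links realized by arcs from $P$ to $P'$. The types realized in $P$, with one port $(L_{P,P'},\kappa_{P,P'})$ for each $P'$, form a star. It is good, since the elements of $P$ supply the required fillings. The collection of all $L_{P,P'}$ is closed, since $L_{P,P'}^-=L_{P',P}$. The class of $x$ and $x'$ gives the required star.

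($\Leftarrow$) Build a tree of stars, starting with the given star. At each unused port, attach a fresh witness for its link set, through the designated port of that witness.

Now build a forest of elements, each lying over a star and equipped with a type and a filling. Start with two roots over the initial star. Give them the two specified types and arbitrary fillings for these types.

An element of type $q$ with filling $(f_i)$ must have exactly $f_i(q,a,q')$ outgoing $a$-arcs to elements of type $q'$ over the star across port $i$. Create fresh neighbours for all these arcs, except for the existing arc to its parent. Give each new neighbour a $q'$-filling that uses the inverse link at the opposite port, and count its parent arc as one such use. Such a filling exists because the stars are good.

The types form a run, so Lemma 5(b) gives a model of $\mathcal O$. For stars $\sigma,\sigma'$ and a role $s$, all elements over $\sigma$ have the same number of arcs carrying $s$ to elements over $\sigma'$. By induction on words, they also agree on whether a walk carrying a given word leads to an element over $\sigma'$. Finally, they have the same valuation.

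By induction on concepts, elements over the same star are equivalent. Apply Lemma 8 to the two roots. ∎

**Lemma 10.** Every good star remains good when restricted to a suitable set of at most $W^3+1$ ports, which may be required to include a designated port.

*Proof.* The *effect* of a $q$-filling at a port lists the contribution of that port to each constraint of $q$, truncated at the constraint's threshold. There are at most $W$ effects for each $q$. Truncation never changes a contribution to an upper bound.

For each $q\in M$ and each effect, mark $W$ ports at which some $q$-filling has this effect, or all such ports if there are fewer. Also mark the designated port. At most $W^3+1$ ports are marked.

It suffices to turn any $q$-filling into one on the marked ports, leaving it unchanged at a prescribed marked port. The thresholds of $q$ sum to less than $W$. So some set $J$ of at most $W$ ports contains the prescribed port and meets all lower bounds on its own.

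For each unmarked $j\in J$, its effect is available at $W$ marked ports. We can therefore choose distinct such ports outside $J$, one for each unmarked $j\in J$. At each chosen port, install a map with the effect of $j$, taken from some $q$-filling. Then delete all unmarked ports.

The new effects form a submultiset of the old effects, so the upper bounds hold. They include the effects of $J$, so the lower bounds hold. ∎

To find a witness, we enumerate $M$ and at most $W^3+1$ link sets. There are $2^{\mathrm{poly}(W)}$ choices. Goodness then asks for the maps $\kappa_i$ and polynomially many fillings. After choosing which entries are infinite, this is an integer linear feasibility problem of size $\mathrm{poly}(W)$. That problem is in NP, so it is solvable in time $2^{\mathrm{poly}(W)}$.

Start with all link sets, of which there are at most $2^{W^3}$, and repeatedly delete those without a witness. This computes the greatest closed collection. Then test for the star of Lemma 9 in the same way. The total time is $2^{\mathrm{poly}(W)}$, which proves both upper bounds of Theorem 4.

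### 6.2 Lower bound

We adapt the idea from [AJM+23] of running counters with different offsets on indistinguishable elements. Here we must do so without hiding any role.

Since 3ExpTime equals alternating doubly exponential space [CKS81], every problem in it reduces to a game of the following form. There is a fixed alphabet $\Gamma$ containing $\#$, a blank and some rejecting symbols. There are also fixed maps $\delta_0,\delta_1:\Gamma^3\to\Gamma\setminus\{\#\}$. The input is a word $w$ without $\#$ and a unary number $m\ge|w|+2$.

Configurations have length $N$, as in Section 5. The first is $\#w$ padded with blanks. The $b$-successor of a configuration keeps the initial $\#$. It replaces every other cell by $\delta_b(\text{left},\text{self},\text{right})$, where the last cell has right neighbour $\#$. Eve and Adam choose $b$ alternately, with Eve first. Eve wins if no rejecting symbol ever appears. This is the usual encoding of a strictly alternating machine whose halting configurations repeat.

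**The first ontology.** $\mathcal O_1$ contains $s\sqsubseteq u$, $t\sqsubseteq u$, a clock driven by $s$ with primed concept names, and
$$G\sqsubseteq\forall s.(G\sqcap\exists t^-.G\sqcap{\le}1\,u^-.G).\tag{2}$$
By (2), every $s$-edge leaving an element of $G$ ends in $G$ and is also a $t$-edge. Further ALC axioms state the following for elements of $G$.

- Each element has an $s$-successor and exactly one symbol $A_\gamma$. The symbol is not rejecting, and it is $\#$ exactly when $\mathit{Tick}'$ holds.
- Along $s$, a bit $\mathit{Adam}$ flips exactly on entering a $\#$-element.
- A bit $\mathit{Dir}$ is inherited by the $s$-successors of non-$\#$ elements. A $\#$-element satisfying $\mathit{Adam}$ has $s$-successors with both values of $\mathit{Dir}$.
- Suppose an $s$-path of three elements has symbols $\gamma,\gamma',\gamma''$ with $\gamma'\ne\#$. If the middle element has $\mathit{Dir}=b$, it satisfies $\mathit{Next}_{\delta_b(\gamma,\gamma',\gamma'')}$.
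- A non-$\#$ element satisfying $\mathit{Pad}$ has the blank symbol and satisfies $\forall s.\mathit{Pad}$.

Writing $\forall s^i$ for $i$ nested restrictions, let
$$C=G\sqcap A_\#\sqcap\neg\mathit{Adam}\sqcap\bigsqcap_{1\le i\le|w|}\forall s^i.A_{w_i}\sqcap\forall s^{|w|+1}.\mathit{Pad}.$$

**The second ontology.** $\mathcal O_2$ contains a clock driven by $s$, with the same roles and unprimed concept names. It also contains, for all $\gamma\in\Gamma$,
$$\mathit{Idle}\sqsubseteq\mathit{Tick}\sqcap\forall t.\mathit{Idle},\qquad \mathit{Idle}\sqcap\mathit{Next}_\gamma\sqsubseteq\forall s.M_\gamma,$$
$$M_\gamma\sqcap\neg\mathit{Tick}\sqsubseteq\forall s.M_\gamma,\qquad M_\gamma\sqcap\mathit{Tick}\sqsubseteq A_\gamma.$$
Let $D=\neg\mathit{Idle}$. After adding tautologies if necessary, the shared names are exactly the $A_\gamma$ and $\mathit{Next}_\gamma$. The construction takes polynomial time. We claim that Eve wins if and only if there is no RIQ interpolant.

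**Suppose there is no interpolant.** Take equivalent elements $x\in C$ and $x'\in\mathit{Idle}$. Let
$$F=\bigsqcap_\gamma(\neg\mathit{Next}_\gamma\sqcup\forall s^N.A_\gamma).$$
By (C1), every element of $\mathit{Idle}$ satisfies $F$. Hence $x'$ satisfies $\forall t^k.F$ for all $k\ge0$, and so does $x$. By (2), $F$ holds at every element reachable from $x$ along $s$.

So every infinite $s$-path from $x$ spells a play, with moves given by $\mathit{Dir}$ and without rejecting symbols. Both moves are available at each of Adam's turns. Eve wins by following such paths.

**Suppose Eve wins.** Let $T$ be the tree of a winning strategy, with one node per cell. It branches only at the $\#$-nodes of Adam's configurations. Label it with $A_\gamma$, $\mathit{Adam}$, $\mathit{Dir}$ and $\mathit{Pad}$ as intended, and with $\mathit{Next}_\gamma$ exactly where required. Then $F$ holds throughout $T$.

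Take the domain $T\times(\mathbb Z\cup\{g,h\})$, with these labels inherited from $T$. For each child $p'$ of a node $p$, add the following edges.

- For $k\in\mathbb Z$, add an $s$-edge from $(p,k)$ to $(p',k+1)$ and a $t$-edge from $(p,k)$ to $(p',k)$. Both are also $u$-edges.
- For $c\in\{g,h\}$, join $(p,c)$ to $(p',c)$ by both $s$ and $t$. Join it to both $(p',g)$ and $(p',h)$ by $u$.

Interpret both clocks by (C2), with $v_0=s$. For the primed clock, the level of an element over $p$ is the depth of $p$. For the unprimed clock, the level of $(p,k)$ is $k$, and the level of $(p,g)$ and $(p,h)$ is the depth of $p$.

Put $G=T\times\{g\}$ and $\mathit{Idle}=T\times\{0\}$. Put $(p,k)$ in $M_\gamma$ when $1\le k\le N$ and $p$ has an ancestor at distance $k$ labelled $\mathit{Next}_\gamma$. All axioms hold; the last axiom of $\mathcal O_2$ holds because $T$ satisfies $F$.

Between the fibres over a parent and a child, $s$ and $t$ are bijections, and $u$ has degree two on both sides. Each $v_i$ is a bijection between the fibres over a node and any descendant at distance $2^i$. By induction, every RIQ concept over $\Sigma$ is constant on each fibre. The root fibre contains an element of $C$ and an element of $\mathit{Idle}$. So there is no interpolant.

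Since 3ExpTime is closed under complement, interpolant existence is 3ExpTime-hard. With short clocks, the input is in SHIQ and $N=2^m$. The same proof then gives hardness for alternating exponential space, which equals 2ExpTime. This completes the proof of Theorem 4. ∎

## 7. Scope

As in [LK24], interpolants may use all role names. We do not address interpolant existence with restricted role signatures. The size lower bounds concern concepts written as strings, not with shared subterms. For non-flat RBoxes, a plain RIQ interpolant can be found by enumeration whenever Theorem 4 reports that one exists, but the size bound of Theorem 2 is proved only for RIQ⁺ interpolants.
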